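\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\k}{\boldsymbol{k}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ddeg}{ddeg}

\begin{document}

\title[Ax-Kochen-Ershov with commuting derivations]{An Ax-Kochen-Ershov Theorem for Valued Fields with Several Commuting Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ax-Kochen-Ershov theorem of Scanlon and Hakobyan from one monotone derivation to any finite number of commuting ones, and obtain a model completion. For one derivation we also remove monotonicity from the underlying uniqueness theorem for maximal immediate extensions. This proves a conjecture of Aschenbrenner, van den Dries and van der Hoeven.
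\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix $m\ge1$. Differential fields will have characteristic $0$ and $m$ commuting derivations $\partial_1,\dots,\partial_m$. For such a field $\k$ put
$$Z(\k):=\{a\in\k^m:\ \partial_ia_j=\partial_ja_i\text{ for all }i,j\}.$$
Given an ordered abelian group $\Gamma$ and an additive map $c=(c_1,\dots,c_m):\Gamma\to Z(\k)$, let $K_c$ be the Hahn field $\k((t^\Gamma))$ with the commuting derivations
$$\partial_i\Big(\sum_\gamma a_\gamma t^\gamma\Big):=\sum_\gamma\big(\partial_ia_\gamma+c_i(\gamma)a_\gamma\big)t^\gamma .$$
This valued differential field is \emph{monotone}: $v(\partial_ix)\ge v(x)$ for all $i$ and $x$.

For $m=1$ and linearly surjective $\k$, Hakobyan \cite{H1} proved that $\Th(\k,\Gamma;c)$ determines $\Th(K_c)$; the case $c=0$ is due to Scanlon \cite{S}. The sequel \cite{H2} adds relative quantifier reduction, and Kaplan and Pynn-Coates \cite{KP} treat o-minimal expansions. These papers concern one derivation, where an immediate extension can be built from minimal differential polynomials of pc-sequences. For $m\ge2$ one faces systems of equations with integrability conditions, and we know of no earlier theorem of this kind, even for $c=0$.

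Call $\k$ \emph{linearly solvable} if every finite system $A_1y=b_1,\dots,A_sy=b_s$ of linear differential equations over $\k$ that has a solution in a differential field extension has one in $\k$. For $m=1$ this is linear surjectivity. Differentially closed fields are examples.

\begin{theoremintro}\label{T1}
For every $m$, if $\k$ is linearly solvable, then $\Th(\k,\Gamma;c)$ determines $\Th(K_c)$. This remains true when the subfield $\k$ and the cross-section $\gamma\mapsto t^\gamma$ are added to the structure $K_c$.
\end{theoremintro}

\noindent
In Section~1 we define, by first-order axioms, when a monotone field is \emph{d-henselian}. For $m=1$ the notion is equivalent to the usual one. Put $x^\dagger:=(\partial_1x/x,\dots,\partial_mx/x)$. A monotone field $K$ has the definable subgroup
$$R_K:=\{(vx,\res x^\dagger):\ x\in K^\times\}\subseteq\Gamma_K\times\k_K^m,$$
and this gives a complete invariant.

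\begin{theoremintro}\label{T2}
A monotone field is d-henselian if and only if it is elementarily equivalent to some $K_c$ with $\k$ linearly solvable. For two such fields,
$$K\equiv L\iff(\k_K,\Gamma_K;R_K)\equiv(\k_L,\Gamma_L;R_L).$$
\end{theoremintro}

\noindent
We also eliminate field quantifiers (Theorem~\ref{equiv}) and extend Scanlon's model completion \cite{S}:

\begin{theoremintro}\label{T3}
The theory of monotone fields has a model completion. Its models are the monotone d-henselian fields with differentially closed residue field and nontrivial divisible value group. It eliminates quantifiers and is complete and decidable.
\end{theoremintro}

\noindent
The proofs rest on Theorem~\ref{emb}, which corrects an approximately differential embedding of valued fields to a differential one. Minimal differential polynomials play no part in it.

The question remains whether the hypotheses can be dropped. Examples in Sections~4 and~5 show that the Ax-Kochen-Ershov principle fails without linear solvability, and also without monotonicity. For one derivation, however, its algebraic core and an existential form of it need only \emph{small derivation}, that is, $\partial\m\subseteq\m$ for the maximal ideal $\m$ of the valuation ring.

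\begin{theoremintro}\label{T4}
Let $m=1$, and let $K$ have small derivation and linearly surjective residue field. Consider only extensions with small derivation. Then any two maximal immediate extensions of $K$ are isomorphic over $K$. If $K$ is differential-henselian, then it is existentially closed in every immediate extension.
\end{theoremintro}

\noindent
The first assertion was conjectured in \cite{ADH2}. It was known for monotone $K$ \cite[7.4.3]{ADH}, for value groups that are unions of convex subgroups of finite rank \cite{DP}, and for asymptotic $K$ \cite{P1}. We do not prove a version of Theorem~\ref{T4} for $m\ge2$.

\section{Preliminaries}

\noindent
Valued fields have residue characteristic $0$. We write $\O,\m,\k,\Gamma$, with subscripts if needed, for the valuation ring, its maximal ideal, the residue field and the value group. As in \cite{ADH}, $a\preceq b$, $a\prec b$, $a\asymp b$ and $a\sim b$ mean $va\ge vb$, $va>vb$, $va=vb$ and $a-b\prec b$. The valuation of a tuple is the least valuation of an entry. For a tuple $a$, we write $a\in h\m$ if all entries lie in $h\m$. Thus it means $a\prec h$ if $h\ne0$, and $a=0$ if $h=0$.

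A \emph{monotone field} is a valued differential field with $\partial_ix\preceq x$ for all $i,x$; its residue field is a differential field. Let $\Theta$ be the set of monomials in $\partial_1,\dots,\partial_m$, and $\k[\partial]$ the ring of linear differential operators over $\k$. We use the following facts.
\begin{enumerate}
\item[(F1)] Algebraic extensions of monotone fields are monotone; apply \cite[6.3.10]{ADH} to each derivation.
\item[(F2)] The theory of differential fields has a decidable model completion $\mathrm{DCF}_{0,m}$, with quantifier elimination \cite{M}.
\item[(F3)] An extension of a torsion-free abelian group by an $\aleph_1$-saturated abelian group splits \cite[\S3.3]{ADH}.
\end{enumerate}

\begin{lem}\label{inj}
A differential field $\k$ is linearly solvable if and only if it is an injective $\k[\partial]$-module. This is an elementary condition.
\end{lem}

\begin{proof}
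Let $D=\k[\partial]$. If the system $A_jy=b_j$ is solvable in an extension, then $A_j\mapsto b_j$ defines a $D$-linear map $\lambda:\sum_jDA_j\to\k$. Conversely, given such a $\lambda$, the module $M=(\k\oplus D)/\{(\lambda A,-A):A\in\sum_jDA_j\}$ contains $\k$ and a solution. It lies in the differential $\k$-algebra $\operatorname{Sym}_{\k}(M)/(1_M-1)$, which is a polynomial ring and so a domain. As $D$ is noetherian, Baer's criterion gives the equivalence. By (F2), solvability in an extension is a quantifier-free condition on the coefficients.
\end{proof}

\noindent
A monotone field is \emph{d-henselian} if its residue field is linearly solvable and it satisfies the following axiom scheme, for all $n,s\ge1$, $P\in\O\{Y_1,\dots,Y_n\}^s$ and $h\in\O$:
\begin{enumerate}
\item[(H)] Suppose $P(0)\prec1$, and for each $a\prec1$ with $P(a)\notin h\m$ there is $b$ with $b-a\preceq P(a)$ and $P(b)\prec P(a)$. Then $P(a)\in h\m$ for some $a\prec1$.
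\end{enumerate}
This is a first-order form of the ultrametric approximation principles of Prie\ss-Crampe and Kuhlmann; see \cite{K2}. Newton's method shows that (H) implies henselianity.

\begin{lem}\label{sph}
Spherically complete monotone fields satisfy \textup{(H)}.
\end{lem}

\begin{proof}
For $a\prec1$ put $B_a=\{b:b-a\preceq P(a)\}$. Monotonicity gives $P(b)-P(a)\preceq b-a$ for $a,b\prec1$, so $B_b\subseteq B_a$ whenever $b\in B_a$. By spherical completeness and Zorn's lemma some $B_a$ is minimal. The hypothesis of (H) then forces $P(a)\in h\m$.
\end{proof}

\noindent
The next lemma will handle integrability conditions. Let $D=\k[\partial]$, and let $D_r$ be the space of operators of order at most $r$.

\begin{lem}\label{rees}
Let $J_0\subseteq J_1\subseteq\cdots$ be $\k$-subspaces $J_r\subseteq D_r^n$ with $\partial_iJ_r\subseteq J_{r+1}$ for all $i,r$. There is $r_0\ge1$ such that for all $r\ge r_0$:
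\begin{enumerate}
\item[(i)] $J_r$ is spanned by $D_{r-r_0}J_{r_0}$;
\item[(ii)] if $M$ is an injective $D$-module and $\lambda:J_r\to M$ is $\k$-linear with $\lambda(\partial_iA)=\partial_i\lambda(A)$ for all $i$ and $A\in J_{r-1}$, then there is $\beta\in M^n$ with $\lambda(A)=A\beta$ for all $A\in J_r$.
\end{enumerate}
\end{lem}

\begin{proof}
The Rees ring $\bigoplus_rD_r$ is an iterated skew polynomial ring over $\k$, hence noetherian. So the graded module $\bigoplus_rJ_r$ has finitely many generators $A_j\in J_{e_j}$ and finitely many generating homogeneous relations. Let $r_0\ge 1$ bound all their degrees. Then (i) holds.

In (ii), induction gives $\lambda(BA_j)=B\lambda(A_j)$ for $B\in D_{r-e_j}$. Hence the elements $\lambda(A_j)$ satisfy the generating relations. Every relation $\sum_jB_jA_j=0$ over $D$ can be homogenized, so they satisfy it too. Thus $\lambda$ extends to a $D$-linear map on $\sum_jDA_j$, and by injectivity to $D^n$.
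\end{proof}

\section{Existence of charts}

\noindent
This section concerns valued fields and is a form of local uniformization. Fix a henselian valued field $F$, with $\O=\O_F$ and $\m=\m_F$, and let $T=(T_1,\dots,T_d)$.

Consider systems $Q\in\O[T,W_1,\dots,W_p]^p$ with $Q(0,0)=0$ and $\det(\partial Q/\partial W)(0,0)\asymp1$. Such a system has a unique solution $w\in\O[[T]]^p$ with $w(0)=0$. Substituting $w$ maps the local ring $B_Q$ of $\O[T,W]/(Q)$ at $(\m,T,W)$ into $\O[[T]]$. Let $\H$ be the union of the images. It is a directed union, since systems can be juxtaposed. Adding an equation to $Q$ shows:
\begin{equation}\label{root}
G\in\H[X],\ \ f\in F[[T]],\ \ G(f)=0,\ \ f(0)\preceq1,\ \ G'(f)(0)\asymp1\ \Longrightarrow\ f\in\H.
\end{equation}
In the same way, finitely many given $f\in\H$ can all be written as $f(0)+w_j$ for a single $Q$.

\begin{lem}\label{nash}
\begin{enumerate}
\item[(i)] $F\H\cap\O[[T]]=\H$.
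\item[(ii)] Each $t\in\m^d$ gives an $F$-algebra morphism $f\mapsto f(t):F\H\to F$, which for $t=0$ takes the constant term. For $f\in\H$ and $t\ne t'$ in $\m^d$,
$$f(t')-f(t)-\nabla f(0)\cdot(t'-t)\ \prec\ t'-t.$$
\item[(iii)] If $F$ is monotone and d-henselian, then \textup{(H)} also holds for tuples $P(Y,T)$ with entries $p(Y)-f(T)$, where $p\in\O\{Y_1,\dots,Y_n\}$ and $f\in\H$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in\m$, the map $B_Q/gB_Q\to(\O/g\O)[[T]]$ is injective. Indeed, $\O/g\O$ is a directed union of noetherian local subrings that it dominates and that contain the coefficients of $Q$. Over each of them the corresponding map is a $T$-adic completion, injective by Krull's theorem. Taking $g\ne0$ gives (i), and taking $g=0$ identifies $\H$ with the union of the $B_Q$.

By Hensel's lemma there is a unique $w(t)\prec1$ with $Q(t,w(t))=0$, and this defines evaluation. The Jacobian of $Q$ is constant modulo $\m$ on $\m^{d+p}$. Taylor expansion of $Q$ therefore gives the estimate in (ii), and also $w(t)-z\preceq Q(t,z)$ for $z\prec1$.

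For (iii), write each $f$ as $f(0)+w_j$. Let $\tilde P(Y,T,W)$ consist of the entries $p(Y)-f(0)-W_j$ and those of $Q$. Replacing $z$ by $w(t)$ moves a point $(y,t,z)\prec1$ by $\preceq\tilde P(y,t,z)$ and changes the value of $\tilde P$ to $(P(y,t),0)\preceq\tilde P(y,t,z)$. Also $w(t')-w(t)\preceq t'-t$. So the hypothesis of (H) passes from $P$ to $\tilde P$, and the conclusion passes back.
\end{proof}

\noindent
Let $E\subseteq L\subseteq F$ be valued subfields with $L$ henselian, and put $V_F=F\otimes_L\Omega_{L/E}$. Suppose a field $L'$ between $E$ and $L$ has transcendence basis $u_1,\dots,u_d$ over $E$, and let $g_1,\dots,g_d\in F^\times$. There is a unique $E$-algebra morphism $\tau:L'\to F[[T]]$ with $\tau(u_j)=u_j+g_jT_j$ and $\tau(x)(0)=x$ for all $x$. We call $\tau$ the \emph{chart} with \emph{coordinates} $(u_j,g_j)$. Note that
\begin{equation}\label{grad}
dx=\sum_j\frac{\partial\tau(x)}{\partial T_j}(0)\,\frac{du_j}{g_j}\qquad(x\in L').
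\end{equation}
Let $N$ be an $\O$-submodule of $V_F$ containing $dx/x$ for all $x\in L^\times$. An \emph{$N$-pair} is a pair $(x,g)\in L\times F^\times$ with $dx\in gN$.

\begin{prop}\label{chart}
Let $L'\supseteq E$ be relatively algebraically closed in $L$ and of finite transcendence degree over $E$. Let $S\subseteq L'\times F^\times$ be a finite set of $N$-pairs. Then there is a chart $\tau$ on $L'$, whose coordinates are $N$-pairs, such that $\tau(x)-x\in g\H$ for all $(x,g)\in S$.
\end{prop}

\noindent
Say that $\tau$ is \emph{bounded at} $x\ne0$ if $\tau(x)\in x\H$. By \eqref{root}, these $x$ form a group, and it contains $x\in L'$ whenever it contains some $x^n$, $n\ge1$. It also contains any nonzero sum of its elements in which each term is $\preceq$ the sum.

\begin{lem}\label{one}
Let $L_0\supseteq E$ be relatively algebraically closed in $L$, let $y\in L\setminus L_0$, and let $L'$ be the relative algebraic closure of $L_0(y)$ in $L$. For each finite $U\subseteq L'^\times$ there are $a\in L_0$ and a finite $U_0\subseteq L_0^\times$ such that every chart on $L'$ bounded on $U_0\cup\{y-a\}$ is bounded on $U$.
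\end{lem}

\begin{proof}
Put $M=L_0(y)$, with henselization $M^h\subseteq L'$. Let $M_1$ be the maximal unramified subextension of $M^h(U)/M^h$. Since the residue characteristic is $0$, the field $M^h(U)$ has a basis over $M_1$ consisting of radicals over $M_1$ whose valuations lie in distinct cosets of $\Gamma_{M_1}$. So we may assume $U\subseteq M_1$.

An element of $M_1^\times$ is an element of $M^\times$ times a unit of $\O_{M_1}$, and $\O_{M_1}$ is a direct limit of local-\'etale $\O_M$-algebras. So the unit has the form $p(w)/q(w)$, where $w\in\O_{M_1}$, $G(w)=0$ and $G'(w)\asymp p(w)\asymp q(w)\asymp1$, with $G,p,q\in\O_M[X]$. If $\tau$ is bounded at the nonzero coefficients of $G,p,q$, then $\tau(w)\in\H$ by \eqref{root}, and $\tau$ is bounded at the unit. We may therefore assume $U\subseteq M$, and then that $U$ consists of elements $p(y)$ with $p\in L_0[X]$.

Among the zeros of these polynomials choose $\alpha$ nearest to $y$, and let $a$ be the average of its conjugates over $L$. (If there are no zeros, take $a=0$.) Then $a\in L_0$, and $y-a\preceq y-\alpha$ because $L$ is henselian. Every zero $\beta$ thus satisfies $y-a\preceq y-\beta$ and $a-\beta\preceq y-\beta$. Factoring $p$, we see that each term in the expansion $p(y)=\sum_lp_l(y-a)^l$, $p_l\in L_0$, is $\preceq p(y)$. Let $U_0$ consist of the nonzero $p_l$.
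\end{proof}

\begin{proof}[Proof of Proposition~\ref{chart}]
We use induction on the transcendence degree $d$, the case $d=0$ being trivial. Add to $S$ the pairs $(x,x)$ for $x$ in a transcendence basis of $L'$. The forms $dx/g$ with $(x,g)\in S$ then generate a free $\O$-module of rank $d$, and we can choose a basis $dx_1/g_1,\dots,dx_d/g_d$ among them. For each $(x,g)\in S$ we have $dx=\sum_jc_j\,dx_j$ with $c_j\in L'$ and $c_jg_j\preceq g$. Let $U$ consist of all the nonzero $x$ and $c_j$ that occur here.

It suffices to find a chart, with $N$-pairs as coordinates, that is bounded on $U$ and has $\tau(x_j)-x_j\in g_j\H$ for all $j$. For then
$$\frac{\partial\tau(x)}{\partial T_l}=\sum_j\tau(c_j)\frac{\partial\tau(x_j)}{\partial T_l}\in g\O[[T]].$$
Termwise integration gives $\tau(x)-x\in g\O[[T]]$, and Lemma~\ref{nash}(i) gives $\tau(x)-x\in g\H$.

Let $L_0$ be the relative algebraic closure of $E(x_1,\dots,x_{d-1})$ in $L$. Apply Lemma~\ref{one} with $y=x_d$, and put $z=y-a$. Let $g^*$ be whichever of $g_d,z$ has the smaller valuation. Then $da=dy-dz\in g^*N$. Apply the inductive hypothesis to $L_0$ and the pairs
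$$(x_j,g_j)\ \ (j<d),\qquad(b,b)\ \ (b\in U_0),\qquad(a,g^*).$$
As last coordinate take $(y,g_d)$ if $g_d\preceq z$, and $(z,z)$ otherwise. In both cases $\tau(a)-a\in g^*\H$ yields $\tau(y)-y\in g_d\H$ and $\tau(z)\in z\H$. By Lemma~\ref{one}, $\tau$ is bounded on $U$.
\end{proof}

\section{Correcting an embedding}

\noindent
Let $L$ and $F$ be monotone fields. To tell their derivations apart, we write those of $L$ as $\delta_i$. For a field embedding $\psi:L\to F$ put $\ep_i^\psi(x):=\partial_i\psi(x)-\psi(\delta_ix)$.

\begin{thm}\label{emb}
Suppose $F$ is d-henselian and $|L|^+$-saturated, and $E$ is a differential subfield of $L$. Let $\varphi:L\to F$ be a valued field embedding such that each $\ep_i^\varphi$ vanishes on $E$ and $\ep_i^\varphi(x)\prec\varphi(x)$ for all $x\in L^\times$. Then there is a valued differential field embedding $\psi:L\to F$ with $\psi|_E=\varphi|_E$ and $\psi(x)\sim\varphi(x)$ for all $x\in L^\times$.
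\end{thm}

\noindent
The proof occupies the rest of this section. We may assume that $L$ is henselian. Indeed, $L^h$ is monotone by (F1), and $\varphi$ extends to it. For nonzero $x\in L^h$ take $y\in L$ with $x\sim y$; then $\ep_i^\varphi(x)=\ep_i^\varphi(y)+\ep_i^\varphi(x-y)\prec\varphi(x)$.

Call a field embedding $\psi:L\to F$ \emph{admissible} if $\psi|_E=\varphi|_E$ and $\psi(x)\sim\varphi(x)$ for all $x\ne0$. Then $\ep_i^\psi$ is a derivation along $\psi$ that vanishes on $E$. So it induces a $\psi$-semilinear map $V:=\Omega_{L/E}\to F$, also denoted by $\ep_i^\psi$. The $\delta_i$ act on $V$ by $\delta_i(a\,dx)=\delta_i(a)\,dx+a\,d(\delta_ix)$.

A \emph{lattice} is an $\O_L$-submodule $N$ of $V$ that is closed under the $\delta_i$, is generated by forms $dy/g$, and contains all $dy/y$. By monotonicity, $gN$ is then closed under the $\delta_i$ for each $g\in L$. A \emph{witness} for $N$ is an admissible $\psi$ with $\ep_i^\psi(N)\subseteq\m_F$ for all $i$.

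The forms $dy/y$ generate a lattice, because $\delta_i(dy/y)=d(\delta_iy/y)$ and $\delta_iy/y\in\O_L$. It has $\varphi$ as a witness. Witnesses for a lattice are the realizations of a partial type in variables indexed by $L$. So by saturation and Zorn's lemma there is a lattice $N$ that is maximal among those with a witness.

\emph{We fix this $N$, and use a witness to identify $L$ with a valued subfield of $F$.} Then $\k_L$ is a differential subfield of $\k_F$. Let $\mathcal B$ be the set of $E$-algebra morphisms $\psi:L\to F$ such that $\psi(y)-y\prec g$ whenever $(y,g)\in L\times L^\times$ and $dy\in gN$.

\begin{lem}\label{ball}
Every $\psi\in\mathcal B$ is a witness for $N$.
\end{lem}

\begin{proof}
Taking $g=y$ shows that $\psi$ is admissible. If $dy\in gN$, then also $d(\delta_iy)\in gN$, so
$$\ep_i^\psi(y)-\ep_i^{\mathrm{id}}(y)=\partial_i\big(\psi(y)-y\big)-\big(\psi(\delta_iy)-\delta_iy\big)\prec g.$$
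Hence $\ep_i^\psi(dy/g)\prec1$.
\end{proof}

\noindent
Let $x=(x_1,\dots,x_n)\in L^n$ with $n\ge1$, and put
$$C=\{g\in L^\times:\ dx_1,\dots,dx_n\in gN\},\qquad I=L\setminus C.$$
Then $C\ne\emptyset$, $0\in I$, and $h\prec g$ for all $h\in I$ and $g\in C$. Let $\Lambda=\Theta\times\{1,\dots,n\}$, and let $\Lambda_r$ consist of its elements of order at most $r$. For $\mu=(\theta,j)$ put $\partial_i\mu=(\partial_i\theta,j)$. Write $x_\mu$ for $\theta x_j$ computed in $L$. For $b\in F^n$, write $\mu(b)$ for $\theta b_j$ computed in $F$.

\begin{lem}\label{step}
There are $h\in I$ and $\psi\in\mathcal B$ with $\ep_i^\psi(x_\mu)\in h\m_F$ for all $i$ and all $\mu\in\Lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $h$.} View $\Lambda$ as the standard $\O_L$-basis of $\O_L[\delta]^n$. For $A=\sum a_\mu\mu$ put $A\,dx=\sum a_\mu\,dx_\mu$. Let $D=\k_L[\partial]$. Let $J_r\subseteq D_r^n$ consist of the reductions of those $A$ of order at most $r$ for which $A\,dx\in gN$ for some $g\in I$. Lemma~\ref{rees} applies and gives $r_0$.

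Choose $h\in I$ such that each element of a basis of $J_{r_0}$ has a lift $A$ of order at most $r_0$ with $A\,dx\in hN$. By Lemma~\ref{rees}(i), for \emph{every} $r\ge r_0$, each element of $J_r$ has a lift $A$ of order at most $r$ with $A\,dx\in hN$.

\smallskip\noindent
\emph{Step 2: reduction to a finite problem.} Fix $r>r_0$ and a finite set $S$ of pairs $(y,g)\in L\times L^\times$ with $dy\in gN$, whose first entries include the $x_\mu$ for $\mu\in\Lambda_r$. Let $E[S]$ be the $E$-algebra generated by the first entries. An \emph{$S$-map} is an $E$-algebra morphism $\psi:E[S]\to F$ with $\psi(y)-y\prec g$ for all $(y,g)\in S$. By saturation it suffices to find an $S$-map with $\ep_i^\psi(x_\mu)\in h\m_F$ for all $i$ and $\mu\in\Lambda_{r-1}$.

Fix lifts $A=\sum a_\mu\mu$, as in Step~1, of a basis of $J_{r-1}$. By Lemma~\ref{ball}, each $\psi\in\mathcal B$ satisfies, for these $A$ and all $i$,
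\begin{equation}\label{compat}
\psi(a_\mu)-a_\mu\prec1\quad(\mu\in\Lambda_{r-1}),\qquad\sum_\mu\psi(a_\mu)\,\ep_i^\psi(x_\mu)\in h\m_F.
\end{equation}
By saturation, finitely many of the conditions defining $\mathcal B$ imply this. So after enlarging $S$, every $S$-map satisfies \eqref{compat}.

\smallskip\noindent
\emph{Step 3: a chart.} For $g\in C$ we have $dx_\mu\in gN$ and so $\ep_i^{\mathrm{id}}(x_\mu)\prec g$. Induction on the order of $\mu$ gives $\mu(x)-x_\mu\prec g$. By saturation there is $q\in F^\times$ with
$$h\prec q,\qquad\mu(x)-x_\mu\prec q\ \ (\mu\in\Lambda_r),\qquad q\preceq g\ \ (g\in C).$$
In $V_F$ put $N_*=\O_FN+\sum_{\mu\in\Lambda_r}\O_F\,dx_\mu/q$. Choose $\Pi\subseteq\Lambda_r$ spanning a complement to $J_r$ in $D_r^n$.

We claim that the $\k_F$-linear relations among the classes of the $dx_\mu/q$ ($\mu\in\Lambda_r$) in $N_*/\m_FN_*$ are exactly those spanned by $J_r$. The elements of $J_r$ are relations, since $h\prec q$. So we must show that the classes with $\mu\in\Pi$ are independent.

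If $A\ne0$ is supported on $\Pi$, has coefficient tuple $\asymp1$, and $A\,dx\in gN$ with $g\in L$, then $g\in C$, because the reduction of $A$ is not in $J_r$. Hence the $dx_\mu$ with $\mu\in\Pi$ are linearly independent over $L$, and their $L$-span $U$ satisfies
\begin{equation}\label{NU}
N\cap U\subseteq\sum_{\mu\in\Pi}\O_F\,dx_\mu/q.
\end{equation}
Step~1 and Nakayama's lemma give $N_*=\O_FN+\sum_{\mu\in\Pi}\O_F\,dx_\mu/q$. A nontrivial relation supported on $\Pi$ would therefore yield $c\in\O_F^\Pi$ with $c\asymp1$ and
$$\omega:=\sum_{\mu\in\Pi}c_\mu\,dx_\mu/q\ \in\ \m_FN_1$$
for some finitely generated $N_1\subseteq N$. Since $\O_L$ is a valuation ring, $N_1$ has a basis consisting of a basis of $N_1\cap U$ and of elements linearly independent modulo $U$. Thus $\omega\in\m_F(N_1\cap U)$, and \eqref{NU} gives $c\prec1$, a contradiction. This proves the claim.

Apply Proposition~\ref{chart} to $N_*$ and $S\cup\{(x_\mu,q):\mu\in\Lambda_r\}$ to get a chart $\tau$. For each $t\in\m_F^d$, the map $\psi_t(y):=\tau(y)(t)$ is an $S$-map. Put $z_\mu=(\tau(x_\mu)-x_\mu)/q\in\H$, and let $\ell_\mu\in\k_F^d$ be the residue of $\nabla z_\mu(0)$. The coordinates of $\tau$ are $N_*$-pairs. So by \eqref{grad} and the claim, every linear relation among the $\ell_\mu$ lies in the $\k_F$-span of $J_r$. Dually,
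\begin{equation}\label{onto}
\text{every $\xi\in\k_F^{\Lambda_r}$ orthogonal to $J_r$ equals $(\ell_\mu\cdot u)_\mu$ for some $u\in\k_F^d$.}
\end{equation}

\smallskip\noindent
\emph{Step 4: Newton approximation.} For $\mu\in\Lambda_r$ put
$$P_\mu(Y,T)=\frac{\mu(x+qY)-x_\mu}{q}-z_\mu(T).$$
By monotonicity and the choice of $q$, the first term has coefficients in $\O_F$ and $P(0,0)\prec1$. We check the hypothesis of (H) for $P$ and $h/q$.

Let $(y,t)\prec1$. Put $b=x+qy$, $\psi=\psi_t$ and $e_\mu=qP_\mu(y,t)=\mu(b)-\psi(x_\mu)$. Then
\begin{equation}\label{defect}
\ep_i^\psi(x_\mu)=e_{\partial_i\mu}-\partial_ie_\mu\qquad(\mu\in\Lambda_{r-1}).
\end{equation}
Suppose $e\notin h\m_F$, and take $\eta\in F^\times$ with $\eta\asymp e$. Thus $h\preceq\eta\prec q$.

The $\k_F[\partial]$-module $M=\eta\O_F/\eta\m_F$ is the twist of $\k_F$ by the automorphism $\partial_i\mapsto\partial_i+\res(\partial_i\eta/\eta)$ of $\k_F[\partial]$. So it is injective by Lemma~\ref{inj}. It is also injective over $D$, because $\k_F[\partial]$ is a free right $D$-module. Define $\lambda:J_r\to M$ by $\lambda(\sum a_\mu\mu)=\sum a_\mu\bar e_\mu$, where $\bar e_\mu$ is the class of $e_\mu$. For $A=\sum a_\mu\mu\in J_{r-1}$, \eqref{compat} and \eqref{defect} give
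$$\lambda(\partial_iA)-\partial_i\lambda(A)=\sum_\mu a_\mu\big(\bar e_{\partial_i\mu}-\partial_i\bar e_\mu\big)=0.$$
By Lemma~\ref{rees}(ii) there is $\beta\in(\eta\O_F)^n$ such that the residues $\xi_\mu$ of $(e_\mu-\mu(\beta))/\eta$ form a vector orthogonal to $J_r$. Take $u$ as in \eqref{onto}, lift it to $\tilde u\in\O_F^d$, and put
$$y'=y-\beta/q,\qquad t'=t+(\eta/q)\tilde u.$$
Then $(y',t')-(y,t)\preceq\eta/q\asymp P(y,t)$, and $P(y',t')\prec\eta/q$ by Lemma~\ref{nash}(ii).

So Lemma~\ref{nash}(iii) yields $(y,t)\prec1$ with $e\in h\m_F$. By \eqref{defect}, $\psi_t$ is the $S$-map required in Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb}]
Suppose $N\ne V$. Then some $x\in L$ has $I\ne\{0\}$. Take $h$ and $\psi$ as in Lemma~\ref{step}; we may assume $h\ne0$. The lattice $N+\sum_{\mu\in\Lambda}\O_L\,dx_\mu/h$ properly contains $N$, and $\psi$ is a witness for it by Lemma~\ref{ball}. This contradicts maximality.

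Hence $N=V$, and $I=\{0\}$ for every finite tuple $x$. Lemma~\ref{step} now gives an admissible $\psi$ with all $\ep_i^\psi$ vanishing on any prescribed finite set. By saturation there is one with all $\ep_i^\psi=0$.
\end{proof}

\section{Elementary equivalence of monotone d-henselian fields}

\noindent
For a monotone field $K$, let $\RV_K$ be the structure consisting of the differential field $\k$, the ordered group $\Gamma$, the exact sequence
$$1\to\k^\times\to K^\times/(1+\m)\to\Gamma\to0,$$
and the morphism $\rv(x)\mapsto\rv(x)^\dagger:=\res(x^\dagger)\in Z(\k)$. Here $\rv$ is the quotient map, and we add an element $\rv(0)=0$. We also write $\RV_K$ for the middle group.

\begin{cor}\label{lift}
Let $E\subseteq L$ be monotone fields, and let $F$ be monotone, d-henselian and $|L|^+$-saturated. Let $j:E\to F$ and $f:\RV_L\to\RV_F$ be embeddings such that $f$ extends the map induced by $j$. Then $j$ extends to an embedding $L\to F$ that induces $f$.
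\end{cor}

\begin{proof}
First, $j$ extends to a valued field embedding $\varphi:L\to F$ inducing $f$. This is well known (see \cite{B,K1}), and we recall why. Assume $L$ is henselian, and take a maximal subfield $L_0$ on which such a $\varphi$ exists. It is henselian.
\begin{itemize}
\item A new residue class and its image under $f$ can be lifted to $L$ and $F$, as zeros of corresponding lifted minimal polynomials if they are algebraic. This would extend $\varphi$, so $\k_{L_0}=\k_L$.
\item If $va\notin\Gamma_{L_0}$, choose $b$ with $\rv b=f(\rv a)$. If $va$ has finite order $n$ modulo $\Gamma_{L_0}$, use Hensel's lemma to arrange $a^n\in L_0$ and $b^n=\varphi(a^n)$. Then $a\mapsto b$ would extend $\varphi$, so $\Gamma_{L_0}=\Gamma_L$.
\item An element of $L\setminus L_0$ would now be a pseudolimit of a pc-sequence of transcendental type over $L_0$. Saturation would extend $\varphi$ to it, so $L_0=L$.
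\end{itemize}
Since $f$ respects $\dagger$, we have $\varphi(x)^\dagger-\varphi(x^\dagger)\prec1$ for $x\in L^\times$. Now apply Theorem~\ref{emb}.
\end{proof}

\begin{thm}\label{equiv}
Let $K_1,K_2$ be monotone and d-henselian, and let $j:E_1\to E_2$ be an isomorphism between valued differential subfields. Let $f$ be a partial elementary map from $\RV_{K_1}$ to $\RV_{K_2}$ extending the map induced by $j$. Then $j\cup f$ is elementary. Consequently:
\begin{enumerate}
\item[(i)] $K_1\equiv K_2$ if and only if $\RV_{K_1}\equiv\RV_{K_2}$;
\item[(ii)] modulo the theory of monotone d-henselian fields, every formula in field variables $y$ is equivalent to one of the form $\chi(\rv P_1(y),\dots,\rv P_s(y))$, with $\chi$ an $\RV$-formula and $P_l\in\mathbb Z\{Y\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Pass to $\kappa$-saturated elementary extensions, with $\kappa$ larger than the domains of $j$ and $f$. The pairs $(j,f)$ of size less than $\kappa$ form a back-and-forth system. Indeed, saturation extends $f$ to any further element. To add $x\in K_1$, extend $f$ to $\RV_{E_1\langle x\rangle}$ and apply Corollary~\ref{lift}. For (i) take $E_1=E_2=\mathbb Q$. Compactness gives (ii).
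\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\k$ is linearly solvable, then $K_c$ is d-henselian by Lemma~\ref{sph}, and so is any field elementarily equivalent to it. Conversely, let $K$ be d-henselian. We may assume that it is $\aleph_1$-saturated. By (F3) there is a section $\sigma:\Gamma\to\RV_K$. With $c(\gamma)=\sigma(\gamma)^\dagger$ we get $\RV_K\cong\RV_{K_c}$, so $K\equiv K_c$ by Theorem~\ref{equiv}.

As $R_K$ is definable, it remains to show that $K\equiv L$ when the invariants are elementarily equivalent. By the Keisler-Shelah theorem we may assume that $K$ and $L$ are $\aleph_1$-saturated and have the same $(\k,\Gamma;R)$. Take sections $\sigma_K,\sigma_L$, with associated maps $c_K,c_L$. Since $R_K=R_L$, the map $c_K-c_L$ takes its values in $(\k^\times)^\dagger$. The kernel of $\dagger$ on $\k^\times$ is $\aleph_1$-saturated, so (F3) gives a morphism $u:\Gamma\to\k^\times$ with $u^\dagger=c_K-c_L$. Replacing $\sigma_L$ by $u\sigma_L$ makes $c_L=c_K$. Hence $\RV_K\cong\RV_L$.
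\end{proof}

\noindent
For $m=1$, the monotone fields that are differential-henselian in the usual sense are also exactly those elementarily equivalent to some $K_c$ with $\k$ linearly surjective, by \cite[Theorem~2]{H1} and \cite[7.0.2]{ADH}. So the two notions agree.

\begin{proof}[Proof of Theorem~\ref{T1}]
We follow the back-and-forth argument of \cite{H1}, with Corollary~\ref{lift} for the immediate step. Consider monotone d-henselian fields equipped with a differential lift $\iota:\k\to\O$ of the residue field and a cross-section $s$ with $s(\gamma)^\dagger=\iota(c(\gamma))$. Let $K_1,K_2$ be two $\aleph_1$-saturated such structures with $(\k_1,\Gamma_1;c_1)\equiv(\k_2,\Gamma_2;c_2)$.

Call a countable differential subfield $E$ \emph{good} if it contains $\iota(\k_E)$ and $s(\Gamma_E)$. A \emph{good map} is an isomorphism of good valued differential subfields that respects $\iota$ and $s$ and induces a partial elementary map on $(\k,\Gamma;c)$. The identity on $\mathbb Q$ is good.

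Let $j$ be a good map with domain $E\subseteq K_1$. Let $(\k',\Gamma')\supseteq(\k_E,\Gamma_E)$ be a countable differential subfield and subgroup, closed under $c$, and extend the induced elementary map to it. Take a basis $(b_\alpha)$ of $\k'$ over $\k_E$ and representatives $(\gamma_\beta)$ of $\Gamma'/\Gamma_E$. The products $\iota(b_\alpha)s(\gamma_\beta)$ form a valuation basis of the ring $E[\iota\k',s\Gamma']$ over $E$, and likewise in $K_2$. So $j$ extends to a valued field isomorphism on the fraction field, which has residue field $\k'$ and value group $\Gamma'$. The extension respects $\iota$ and $s$, and it respects the derivations since it does so on generators. Hence it is good.

Given $x\in K_1$, repeat this $\omega$ times to arrange that $E\langle x\rangle$ is immediate over $E$. Corollary~\ref{lift} extends $j$ to $E\langle x\rangle$, and the extension is good because $\k_E$ and $\Gamma_E$ are unchanged. By symmetry the good maps form a back-and-forth system, so $K_1\equiv K_2$.
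\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the language of differential rings with $\preceq$. The stated theory has a model, namely $\k((t^{\mathbb Q}))$ with $\k$ differentially closed and $c=0$. Let $E\subseteq L$ be monotone fields and $F\supseteq E$ an $|L|^+$-saturated model. We show that $L$ embeds into $F$ over $E$.

By (F2) and the corresponding fact for ordered groups, there are embeddings $f_1:\k_L\to\k_F$ over $\k_E$ and $f_2:\Gamma_L\to\Gamma_F$ over $\Gamma_E$. The first defines a morphism $f:\k_L^\times\cdot\RV_E\to\RV_F$ over $\RV_E$. Each element of $Z(\k_F)$ is a logarithmic derivative in the differentially closed field $\k_F$. So $(v,\dagger):\RV_F\to\Gamma_F\times Z(\k_F)$ is onto. Its kernel $G$, the group of nonzero constants of $\k_F$, is divisible. Thus $\RV_F\cong G\times\Gamma_F\times Z(\k_F)$. Extend the first component of $f$ to $\RV_L$ by divisibility, and the other two as $f_2\circ v$ and $f_1\circ\dagger$. This is an embedding $\RV_L\to\RV_F$, so Corollary~\ref{lift} applies.

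Quantifier elimination follows. Taking $E=\mathbb Q$ shows that the theory is complete and that every monotone field embeds into a model. The axioms are recursive, so the theory is decidable.
\end{proof}

\noindent
The hypothesis on $\k$ cannot be omitted from Theorem~\ref{T1}. Let $m=1$, let $\k$ have zero derivation, and let $c$ be injective. In $K_c$, the element $c(\gamma)$ is the only constant of the form $y^\dagger$ with $vy=\gamma$. Moreover $\gamma\notin\operatorname{supp}f$ exactly when $y'-c(\gamma)y=f$ is solvable. So one sentence expresses that every nonempty support that is bounded above has a maximum. It holds for $(\mathbb C,\mathbb Z;\text{inclusion})$. It fails for an $\aleph_1$-saturated elementary extension of that structure, as $\sum_{n\in\mathbb N}t^n$ shows.

\section{Eliminating monotonicity}

\noindent
In this section $m=1$. All valued differential fields have small derivation but need not be monotone, and we use the terminology of \cite{ADH}. Thus $K$ is \emph{differential-henselian} if each $P\in\O\{Y\}$ whose reduction has degree $1$ has a zero in $\O$. We assume that the derivation of $\k$ is nontrivial, as it is when $\k$ is linearly surjective.

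For $P\in K\{Y\}$ put $P_{+a}=P(a+Y)$ and $P_{\times g}=P(gY)$, and let $P_d$ be the homogeneous part of degree $d$. Let $vP$ be the least valuation of a coefficient, and $v_P(vg):=v(P_{\times g})$. For $P\ne0$, $\ddeg P$ is the largest $d$ with $P_d\asymp P$. The \emph{complexity} of $P$ is the lexicographically ordered triple consisting of its order, its degree in the highest derivative, and its total degree.

Let $(a_\rho)$ be a pc-sequence in $K$ with no pseudolimit in $K$. Put $g_\rho=a_{\rho+1}-a_\rho$, and let $\ddeg_{\boldsymbol a}P$ be the eventual value of $\ddeg P_{+a_\rho,\times g_\rho}$. A \emph{minimal differential polynomial} of $(a_\rho)$ is a nonconstant $G\in K\{Y\}$ of least complexity such that $G(b_\rho)\leadsto0$ for some equivalent pc-sequence $(b_\rho)$ in $K$. We need the following results from \cite{ADH}.
\begin{enumerate}
\item[(D1)] If $P\ne0$ is homogeneous of degree $d$ and $\alpha\ne\beta$, then $v_P(\alpha)-v_P(\beta)=d(\alpha-\beta)+o(\alpha-\beta)$; [6.1.3].
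\item[(D2)] If $P,Q\ne0$ are homogeneous of degrees $d$ and $d-1$, then $P_{\times g}\asymp Q_{\times g}$ for some $g\in K^\times$; the Equalizer Theorem [6.0.1].
\item[(D3)] If $a-b\preceq h$ and $0\ne g\preceq h$, then $\ddeg P_{+a,\times g}\le\ddeg P_{+b,\times h}$; [\S6.6].
\item[(D4)] If $a_\rho\leadsto a$ in an extension, $Q\in K\{Y\}\setminus K$ and $R=Q_{+a}-Q(a)$, then there is an equivalent pc-sequence $(b_\rho)$ in $K$ with $v(Q(b_\rho)-Q(a))=v_R(vg_\rho)$ eventually; [6.8.1 and the remarks after it].
\item[(D5)] If $(a_\rho)$ has a minimal differential polynomial $G$, then some pseudolimit in an extension is a zero of $G$, and any such pseudolimit generates an immediate extension of $K$. If there is no such $G$, then every pseudolimit generates an immediate extension; [6.9.1, 6.9.3].
\end{enumerate}
Van den Dries and Pynn-Coates \cite{DP} isolated the conclusion of the next proposition as the \emph{dh-configuration property}. Differentiating after a multiplicative conjugation is a device also used in \cite[Chapter~14]{ADH} and \cite{P1}. Here we apply it at the scale of an equalizer.

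\begin{prop}\label{dh}
If $G$ is a minimal differential polynomial of $(a_\rho)$, then $\ddeg_{\boldsymbol a}G=1$.
\end{prop}

\begin{proof}
By (D5), take an immediate extension $K\langle a\rangle$ with $a_\rho\leadsto a$ and $G(a)=0$. By (D3), $\ddeg_{\boldsymbol a}Q$ is the eventual value of $\ddeg Q_{+a,\times g_\rho}$. In particular $Q(a)=0$ implies $\ddeg_{\boldsymbol a}Q\ge1$. We first note:
\begin{equation}\label{low}
\text{if $Q\in K\{Y\}\setminus K$ has lower complexity than $G$, then $\ddeg_{\boldsymbol a}Q=0$.}
\end{equation}
Otherwise, in the notation of (D4), $vQ(a)\ge v_R(vg_\rho)$ eventually. The right side is strictly increasing by (D1), so the inequality is eventually strict. Then $vQ(b_\rho)=v_R(vg_\rho)$ eventually, so $Q(b_\rho)\leadsto0$, contrary to minimality.

Put $P=G_{+a}$ and $d=\ddeg_{\boldsymbol a}G\ge1$, and suppose $d\ge2$. Since $P_d\ne0$, some partial derivative of $G$ of order $d-1$ with respect to the variables $Y,Y',\dots$ is nonconstant. It has lower complexity than $G$, so by \eqref{low} it does not vanish at $a$. Thus $P_{d-1}\ne0$.

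Apply (D2) in $K\langle a\rangle$. That field has the same value group as $K$, so we find $g\in K^\times$ with
$$(P_{d-1})_{\times g}\asymp(P_d)_{\times g}.$$
By (D1) the function $v_{P_d}-v_{P_{d-1}}$ is strictly increasing. It vanishes at $vg$ and is eventually $\le0$ at $vg_\rho$. Hence $g\preceq g_\rho$ eventually.

Choose a monomial of $(P_d)_{\times g}$ whose coefficient has least valuation. Let $\Delta$ be the partial differentiation with respect to $d-1$ of its $d$ factors, so that $\Delta\big((P_d)_{\times g}\big)\asymp(P_d)_{\times g}$. Define $Q\in K\{Y\}$ by $Q_{\times g}=\Delta(G_{\times g})$. Multiplicative conjugation preserves complexity, so $Q$ has lower complexity than $G$.

Since $\Delta$ commutes with translation, $Q_{+a,\times g}=\Delta(P_{\times g})$. The linear part of this polynomial is $\Delta\big((P_d)_{\times g}\big)$, and its constant term is
$$\Delta\big((P_{d-1})_{\times g}\big)\ \preceq\ (P_{d-1})_{\times g}\ \asymp\ \Delta\big((P_d)_{\times g}\big).$$
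So $\ddeg Q_{+a,\times g}\ge1$. As $g\preceq g_\rho$ eventually, (D3) gives $\ddeg_{\boldsymbol a}Q\ge1$. This contradicts \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We may assume $\Gamma\ne\{0\}$. By \cite[Theorem~4.2]{DP}, maximal immediate extensions of $K$ are isomorphic over $K$ provided $\k$ is linearly surjective and all fields as in this section with value group $\Gamma$ have the dh-configuration property. So the first assertion follows from Proposition~\ref{dh}.

Let $K$ be differential-henselian, and let $K^*$ be a $|K|^+$-saturated elementary extension. Take an immediate extension $E$ of $K$ that is maximal inside $K^*$. Suppose $E$ has a pc-sequence $(a_\rho)$ with no pseudolimit in $E$. By saturation it has one in $K^*$, so by (D5) it has a minimal differential polynomial $G$ over $E$. By Proposition~\ref{dh}, $G$ has a zero in $a_\rho+g_\rho\O_{K^*}$ for all large $\rho$. By saturation some zero of $G$ in $K^*$ is a pseudolimit, and (D5) contradicts the choice of $E$.

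Thus $E$ is spherically complete, hence a maximal immediate extension of $K$. By the first assertion, every immediate extension of $K$ embeds over $K$ into $E\subseteq K^*$.
\end{proof}

\noindent
One cannot strengthen the second assertion of Theorem~\ref{T4} to elementary equivalence, even between differential-henselian fields. Pynn-Coates \cite{P2} studies real closed differential-henselian fields $K$ with nontrivial valuation and $(K^\times)^\dagger=K$, and shows that his Ax-Kochen-Ershov theorem for them needs this last condition. Take such a $K$ that is countable. Let $L$ be a spherically complete immediate extension; it exists and is differential-henselian by \cite[6.9.5, 7.0.2]{ADH}.

From $L^\times=K^\times(1+\m_L)$ we get $(L^\times)^\dagger\subseteq K+\m_L$. On the other hand, $\Gamma$ contains a strictly increasing sequence of negative elements, so spherical completeness makes $L/\m_L$ uncountable. Hence $(L^\times)^\dagger\ne L$ and $K\not\equiv L$, although the extension is immediate.

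\end{document}
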